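# Judgmental equations and path types: an obstruction to conservativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend homotopy type theory by one constant, one judgmental equation and one axiom, so that the result is consistent but becomes inconsistent once cubical path types are added. Hence some models of homotopy type theory do not extend to cubical models, and the strongest form of the conservativity problem for cubical type theory has a negative answer. The proof uses a realizability model whose realizers form a contractible simplicial model of the untyped λ-calculus. The same construction shows that Joyal's π-tribes, with the Kapulkin–Szumiło fibrations, do not form a fibration category.

**Contents.** 1. Introduction · 2. Type theories with paths · 3. A contractible λ-algebra · 4. The realizability model · 5. Failure of conservativity · 6. Path objects for π-tribes · A. The simplicial model and inductive families

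## 1 Introduction

*Cubical type theory* [CCHM18, ABC+21] adds dimension variables and path types to Martin-Löf type theory, and proves the univalence axiom. By a construction of Swan it also has identity types with their judgmental computation rule [CCHM18, Section 9.1]. This gives a translation

$$\mathsf{HoTT}\longrightarrow\mathsf{CTT}$$

from homotopy type theory in the style of [Uni13]. The conservativity problem asks whether the target proves anything new about the source. Following Isaev [Isa18], one can ask that freely adding the cubical structure be a weak equivalence

1. for the initial model (*syntactic equivalence*),
2. for all cofibrant models, such as those obtained by postulating types and terms (*Morita equivalence*), or
3. for all models (*strict Morita equivalence*).

Kraus [Kra26] records the comparison of the two theories as open, and obtains one for simplified versions of them. Cavallo and Sattler [CS26] prove conservativity results between different cubical theories, and Bocquet [Boc20] develops general methods for the second question. The third question is the one that matters for reasoning cubically about a given model, or about a theory with additional judgmental equations. For two-level type theory such reasoning is always available, since every model of $\mathsf{HoTT}$ sits conservatively inside a two-level model of presheaves [ACKS23].

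We show that the third question has a negative answer. Consider the type and the restriction map

$$O:\equiv\prod_{x,y:\mathbb N}(x=y)\to\mathbb N,\qquad r(m):\equiv\lambda x.\,m\,x\,x\,\mathsf{refl}.$$

The projections $m_0:\equiv\lambda xyp.\,x$ and $m_1:\equiv\lambda xyp.\,y$ both satisfy $r(m)\equiv\mathsf{id}$. In cubical type theory they are joined by a path along which this equation holds *judgmentally*. Homotopy type theory also identifies $m_0$ with $m_1$, but it has no such path. The difference becomes visible when we postulate a type family $F$ with

$$m:O\;\vdash\;F\,(r\,m)\,m\equiv F\,\mathsf{id}\,m .$$

Theorem 5.3 exhibits a statement about $F$ which is provable with path types, and whose negation is consistent without them. In particular, some consistent model of $\mathsf{HoTT}$ has no morphism at all to a consistent cubical model. Questions (1) and (2) are not decided here. Swan [Swa18] found obstructions to path types *being* identity types; ours applies when the two merely coexist.

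The construction also settles a question about *π-tribes*, Joyal's categorical models of dependent products and identity types [Joy17]. Kapulkin and Szumiło [KS19] found no direct way to organize tribes into a fibration category, and used semisimplicial tribes instead. For π-tribes, Cherradi [Che25] passes to a special class of semi-cubical π-tribes, defined so that path objects exist. Theorem 6.6 shows that a restriction of some kind is necessary, by giving a π-tribe that has no path object.

### 1.1 Structure of the paper

Section 2 fixes the type theories, introduces the statement $\Theta$ (Definition 2.5), and proves it using path types (Proposition 2.6).

Section 3 constructs a contractible Kan complex which is a model of the untyped λ-calculus, and whose idempotent binary operations form a discrete space with two points (Proposition 3.3).

Section 4 builds a model of $\mathsf{HoTT}$ with these realizers (Theorem 4.4). Section 5 refutes $\Theta$ in this model and deduces the main theorem. Section 6 treats π-tribes.

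Appendix A collects the facts about the simplicial model that we use. Sections 4 and 5 assume the inaccessible cardinals needed for its universes. Section 6 needs none.

## 2 Type theories with paths

**Definition 2.1.** $\mathsf{HoTT}$ is intensional Martin-Löf type theory with:

- (i) Π-types satisfying the β- and η-rules;
- (ii) the type formers $\mathbf 0,\mathbf 1,+,\Sigma,\mathbb N,W$ and identity types, with dependent eliminators and judgmental computation rules;
- (iii) a cumulative sequence of Tarski universes $U_0,U_1,\dots$ closed under these type formers;
- (iv) function extensionality and univalence.

A *model* is a category with families [Dyb96] carrying this structure, and *morphisms* preserve the structure strictly. A model is *consistent* if it has no closed term of type $\mathbf 0$.

**Remarks 2.2.**

(a) We write $\equiv$ for judgmental equality and $=$ for identity types, and we suppress the decoding of universes. As in [Uni13], there is no η-rule for $\Sigma$ or $\mathbf 1$. We do not treat higher inductive types.

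(b) We identify the syntax of an extension of $\mathsf{HoTT}$ by constants and equations with its initial model. Such an extension is therefore consistent as soon as it has a consistent model.

**Definition 2.3.** A *type theory with paths* is an extension of $\mathsf{HoTT}$ with the following features.

- (P1) Contexts may contain dimension variables $i,j,\dots$, for which dimension variables and the constants $0,1$ may be substituted. All rules hold in such contexts and are stable under these substitutions.
- (P2) For $a,b:A$ there is a type $\mathsf{Path}_A(a,b)$. A term $t:A$ depending on $i$ gives $\langle i\rangle t:\mathsf{Path}_A(t[0/i],t[1/i])$. A term $p:\mathsf{Path}_A(a,b)$ gives $p@j:A$. We have $(\langle i\rangle t)@j\equiv t[j/i]$, $\;p@0\equiv a$ and $p@1\equiv b$.
- (P3) For each type $A$ depending on $i$ there is a function $A[0/i]\to A[1/i]$.

**Examples 2.4.**

(a) De Morgan and Cartesian cubical type theory [CCHM18, ABC+21], with Swan's identity types, satisfy (P1)–(P3). The cubical half of our argument uses only $\Pi$, $\mathbf 0$, $\mathbb N$, $U_0$ and identity types from Definition 2.1. So it does not matter which other type formers a given presentation includes.

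(b) The simplicial model satisfies (P1)–(P3), with dimension variables ranging over $\Delta^1$.

### 2.1 The equation

Let $O,r,m_0,m_1$ be as in the introduction.

**Definition 2.5.** The theory $\mathsf{HoTT}[F]$ is obtained from $\mathsf{HoTT}$ by adding a constant $F:(\mathbb N\to\mathbb N)\to O\to U_0$ and the equation

$$\lambda m.\,F\,(r\,m)\,m\;\equiv\;\lambda m.\,F\,\mathsf{id}\,m.\tag{E}$$

In this theory, $\Theta$ is the closed type

$$\prod_{g\,:\,\prod_{c,m}F\,c\,m}\ \ \prod_{e\,:\,\prod_m g\,(r\,m)\,m\,=\,g\,\mathsf{id}\,m}(e\,m_0=\mathsf{refl})\to(e\,m_1=\mathsf{refl}).$$

The type of $e$ is well formed by (E). The type $e\,m=\mathsf{refl}$ is well formed whenever $r\,m\equiv\mathsf{id}$, because $e\,m$ is then a loop.

**Proposition 2.6.** *In every type theory with paths, extended by $F$ and* (E), *the type $\Theta$ is inhabited.*

*Proof.* Identity elimination gives

$$\mathsf{toPath}:\prod_{x,y:\mathbb N}(x=y)\to\mathsf{Path}_{\mathbb N}(x,y),\qquad\mathsf{toPath}\,x\,x\,\mathsf{refl}\equiv\langle j\rangle x.$$

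For a dimension variable $i$ put $m(i):\equiv\lambda xyp.\,(\mathsf{toPath}\,x\,y\,p)@i$. By (P2) we have $m(0)\equiv m_0$, $m(1)\equiv m_1$, and

$$r\,(m(i))\equiv\lambda x.\,(\langle j\rangle x)@i\equiv\mathsf{id}.$$

Given $g$ and $e$, the expression $e\,(m(i))=\mathsf{refl}$ is therefore a type depending on $i$. Apply (P3) to it. ∎

## 3 A contractible λ-algebra

For a set $V$, let $\Lambda(V)$ be the set of untyped λ-terms with free variables in $V$, modulo βη-conversion. Write $\Lambda(n)$ when $V=\{v_1,\dots,v_n\}$. Let $\mathbb L$ be the Lawvere theory whose arrows $n\to k$ are the $k$-tuples in $\Lambda(n)$, composed by substitution.

**Definition 3.1.** A *simplicial λ-algebra* is a finite-product preserving functor from $\mathbb L$ to simplicial sets. Equivalently, it is a simplicial set $X$ with maps $t:X^n\to X$ for all $t\in\Lambda(n)$, compatible with variables and substitution.

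We use λ-notation for these operations. For example, $\mathsf{dg}(q)=\lambda x.\,q\,x\,x$ is the unary operation given by $\lambda x.\,v_1xx\in\Lambda(1)$. Application is also written $f\cdot d$. Closed terms give vertices, and we put

$$\mathsf I=\lambda x.x,\qquad\mathsf K_0=\lambda xy.x,\qquad\mathsf K_1=\lambda xy.y.$$

**Lemma 3.2.** *The equation $\mathsf{dg}(q)=\mathsf I$ has exactly two solutions in $\Lambda(V)$, namely $\mathsf K_0$ and $\mathsf K_1$.*

*Proof.* Both are solutions, and they are distinct by the Church–Rosser theorem for βη-reduction [Bar84, Section 3.3].

Let $q$ be a solution, let $x,y$ be fresh variables, and let $N$ be the term $q\,x\,y$. Then $N[x/y]$ is convertible to $x$, so it reduces to $x$ by Church–Rosser. Identifying two free variables creates no β- or η-redex. Hence every reduction sequence from $N[x/y]$ is the image of one from $N$. So $N$ reduces to a term $N'$ such that $N'[x/y]$ is the variable $x$. This forces $N'$ to be $x$ or $y$, and $q=\lambda xy.N'$ by η. ∎

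**Proposition 3.3.** *There is a countable simplicial λ-algebra $\mathbf D$ such that*

- (i) *$\mathbf D$ is a contractible Kan complex, and*
- (ii) *the equalizer $\{q\in\mathbf D\mid\mathsf{dg}(q)=\mathsf I\}$ is the discrete simplicial set on the two vertices $\mathsf K_0,\mathsf K_1$.*

*Proof.* Let $V_n$ contain one variable $v_s$ for each monotone surjection $s:[n]\to[1]$. Extend the notation by putting $v_s=\mathsf K_j$ when $s$ is constant with value $j$. Set $X_n=\Lambda(V_n)$, and let $\alpha:[m]\to[n]$ act by the substitution $v_s\mapsto v_{s\alpha}$. This is a simplicial λ-algebra, and $s\mapsto v_s$ is a simplicial map $\Delta^1\to X$. The map

$$\Delta^1\times X\to X,\qquad(s,d)\mapsto v_s\cdot d\cdot\mathsf I$$

is a homotopy from the identity to the constant map at $\mathsf I$. So $X$ is contractible. It satisfies (ii) by Lemma 3.2, applied in each degree.

Put $\mathbf D=\mathrm{Ex}^\infty X$. Kan's functor $\mathrm{Ex}^\infty$ preserves finite limits, fixes discrete simplicial sets, and sends each simplicial set to a weakly equivalent Kan complex [GJ99, III.4]. It also preserves countability. Thus $\mathbf D$ inherits the algebra structure and (ii), and it satisfies (i). ∎

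### 3.1 Two cochains

Let $C^n$ be the simplicial abelian group of normalized $n$-cochains on the standard simplices with coefficients in $\mathbb Z/2$, and let $Z^n\subseteq C^n$ be the cocycles. Maps $Y\to C^n$ correspond to normalized $n$-cochains on $Y$ [May67, §24].

The coboundary $\delta:C^n\to Z^{n+1}$ is a surjective homomorphism, hence a Kan fibration, and its fibre over $0$ is $Z^n$. The complex $Z^0$ is the discrete set $\{0,1\}$. The complex $C^0$ is the nerve of the codiscrete groupoid on $\{0,1\}$, and so is contractible.

**Lemma 3.4.** *There are simplicial maps $\varphi:\mathbf D\to C^0$ and $\chi:\mathbf D\times\mathbf D\to C^1$ with*

$$\varphi(\mathsf K_0)=0,\qquad\varphi(\mathsf K_1)=1,\qquad\chi(\mathsf{dg}\,q,\,q)=\delta\varphi(q),\qquad\chi(\mathsf I,q)=0.$$

*Proof.* Let $\varphi$ be the $0$-cochain with value $1$ at $\mathsf K_1$ and $0$ elsewhere. On an edge $(c,q)$ of $\mathbf D\times\mathbf D$, let $\chi$ take the value $\delta\varphi(q)$ if $c=\mathsf{dg}\,q$, and $0$ otherwise. This cochain is normalized and satisfies the third equation.

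For the fourth equation, let $q$ be an edge. If $\mathsf{dg}\,q$ is not the degenerate edge at $\mathsf I$, then $\chi(\mathsf I,q)=0$ by definition. Otherwise $q$ is degenerate by Proposition 3.3(ii), so $\delta\varphi(q)=0$. ∎

## 4 The realizability model

We work in the internal language of the simplicial model $\mathcal S$, which has nested universes $\mathcal U_0\subseteq\mathcal U_1\subseteq\dots\subseteq\mathcal U_\omega$ (Appendix A). We regard $\mathbf D$ as a contractible type in $\mathcal U_0$. Judgmental equality in $\mathcal S$ is equality of simplicial maps, so the operations of $\mathbf D$ satisfy all equations of $\mathbb L$ judgmentally.

**Definition 4.1.** The category with families $\mathcal R$ is given as follows.

- (i) A context is a triple $(n,\Gamma,\rho)$, where $\rho:\Gamma\to\mathbf D^n$ is a Kan fibration. We usually omit $\rho$.
- (ii) A substitution $(n',\Gamma')\to(n,\Gamma)$ is a pair of an arrow $t:n'\to n$ of $\mathbb L$, its *realizer*, and a simplicial map $f:\Gamma'\to\Gamma$ with $\rho f=t\rho'$.
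- (iii) A type over $(n,\Gamma)$ is a family $A:\mathbf D\to\mathcal U_\omega$ in the $\mathcal S$-context $\Gamma$. Its *total type* is $\widetilde A=\sum_{d:\mathbf D}A(d)$. We write $\bar x:\mathbf D$ for the first component of $x:\widetilde A$.
- (iv) A term of type $A$ is a pair $(t,a)$ of a realizer $t\in\Lambda(n)$ and an $\mathcal S$-term $a:A(t)$. Here $t$ also denotes the map $t\rho:\Gamma\to\mathbf D$.
- (v) The empty context is $(0,1)$. The extension of $(n,\Gamma)$ by $A$ is $(n+1,\Gamma.\widetilde A)$, with structure map $(\gamma,x)\mapsto(\rho\gamma,\bar x)$.

Substitutions compose, and act on types and terms, componentwise.

**Remarks 4.2.**

(a) The structure map in (v) is the composite of the Kan fibrations $\Gamma.\widetilde A\to\Gamma\times\mathbf D\to\mathbf D^{n+1}$. A substitution into the extended context is exactly a substitution into $(n,\Gamma)$ together with a term of the substituted type. So $\mathcal R$ is a category with families.

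(b) The construction is a form of gluing [Shu15, KHS19], and the formulas below are those of the realizability translation [BL11]. Higher-dimensional realizability for intensional type theory was studied by Hofstra and Warren [HW13] and by Speight [Spe24]. The feature we exploit is Proposition 3.3(ii).

### 4.1 Type formers

Each operation below is given by a fixed expression of the λ-calculus in its first component, and by a fixed expression of $\mathcal S$ in its second. All of them therefore commute with substitution.

*Products.* For a type $B$ over the extension by $A$, put

$$(\Pi_AB)(f)=\prod_{x:\widetilde A}B(x)(f\cdot\bar x),$$

$$\lambda(t,b)=(\lambda v_{n+1}.t,\ \lambda x.b),\qquad\mathsf{app}((u,h),(s,a))=(u\,s,\ h(s,a)).$$

Abstraction is well typed because $(\lambda v_{n+1}.t)\cdot\bar x\equiv t$ in the extended context. The β- and η-rules hold in both components.

*Identity types.* For $x,y:\widetilde A$ put

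$$\mathsf{Id}_A(x,y)(p)=(x=y)\times(\mathsf I=p),$$

with reflexivity term $(\mathsf I,(\mathsf{refl},\mathsf{refl}))$. Suppose given a motive $C$ and a term $(t,c)$ for the reflexivity case. The eliminator has realizer $t(\bar x)$. Its second component has to assign to $x,y,p$ and $(\alpha,\beta):\mathsf{Id}_A(x,y)(p)$ an element of $C(x,y,(p,\alpha,\beta))(t(\bar x))$. We define it by path induction on $\alpha$ and $\beta$, with value $c(x)$ at $(\mathsf{refl},\mathsf{refl})$. The computation rule holds in both components.

*Inductive types.* If $\mathsf c$ is the $j$-th of $k$ constructors and has $a$ arguments, let

$$\hat{\mathsf c}=\lambda u_1\dots u_a\,y_1\dots y_k.\ y_j\,u_1\dots u_a$$

be its Scott encoding. We interpret each inductive type as the inductive family over $\mathbf D$ (Lemma A.2) with the following constructors.

| Family | Constructors | Arguments |
|---|---|---|
| $\mathbf 0$ | none | |
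| $\mathbf 1$ | $\star:\mathbf 1(\hat\star)$ | |
| $A+B$ | $\mathsf{inl}(x):(A+B)(\widehat{\mathsf{inl}}\cdot\bar x)$, $\ \mathsf{inr}(y):(A+B)(\widehat{\mathsf{inr}}\cdot\bar y)$ | $x:\widetilde A,\ y:\widetilde B$ |
| $\Sigma_AB$ | $\mathsf{pair}(x,y):(\Sigma_AB)(\widehat{\mathsf{pair}}\cdot\bar x\cdot\bar y)$ | $x:\widetilde A,\ y:\widetilde{B(x)}$ |
| $\mathbb N$ | $\mathsf{zero}:\mathbb N(\widehat{\mathsf{zero}})$, $\ \mathsf{suc}(d,z):\mathbb N(\widehat{\mathsf{suc}}\cdot d)$ | $d:\mathbf D,\ z:\mathbb N(d)$ |
| $W=W_AB$ | $\mathsf{sup}(x,f,k):W(\widehat{\mathsf{sup}}\cdot\bar x\cdot f)$ | $x:\widetilde A,\ f:\mathbf D,\ k:\prod_{y:\widetilde{B(x)}}W(f\cdot\bar y)$ |

A constructor of $\mathcal R$ is the displayed constructor, paired with the displayed index as its realizer.

We give the eliminator for $W$. Let $C$ be the motive and $(s,\sigma)$ the step term, where $s=s(u,f,h)$ depends on the realizers of its three arguments. Using a fixed-point combinator $\mathsf Y$, put

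$$R=\mathsf Y\bigl(\lambda R\,w.\ w\,(\lambda u\,f.\ s(u,f,\lambda v.\,R\,(f\,v)))\bigr).$$

Then the following equation holds in $\mathbb L$, and so holds judgmentally in $\mathbf D$:

$$R\,(\widehat{\mathsf{sup}}\,u\,f)=s(u,f,\lambda v.\,R\,(f\,v)).\tag{4.1}$$

Define $E(w,\omega):C(w,\omega)(R\cdot w)$ by induction on $\omega:W(w)$. For $\omega=\mathsf{sup}(x,f,k)$, the pair

$$h=\bigl(\lambda v.\,R\,(f\,v),\ \lambda y.\,E(f\cdot\bar y,\,k\,y)\bigr)$$

is an element of the total type of the induction hypothesis. We return $\sigma(x,(f,k),h)$, which has the required type by (4.1). The eliminator of $\mathcal R$ is $(R\,w,E)$. Its computation rule is (4.1) in the first component, and the computation rule of the inductive family in the second.

The other eliminators are defined in the same way, with one branch of $R$ for each constructor. For $\mathbb N$, with cases realized by $s_0$ and $s_1$, take $R=\mathsf Y(\lambda R\,w.\,w\,s_0\,(\lambda d.\,s_1(d,R\,d)))$. The remaining types need no recursion.

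*Universes.* Let $U_i$ be the constant family $U_i(d)=(\mathbf D\to\mathcal U_i)$, and let a term $(t,a)$ of $U_i$ decode to $a$. Since $\mathbf D:\mathcal U_0$, the formulas above take $\mathcal U_i$-valued families to $\mathcal U_i$-valued families. Pairing them with the realizer $\mathsf I$ gives codes that decode strictly to the type formers. In the same way $(\mathsf I,U_i)$ is a code for $U_i$ in $U_{i+1}$. Cumulativity is given by $(t,a)\mapsto(t,a)$.

### 4.2 Function extensionality and univalence

**Lemma 4.3.** *The following maps are equivalences in $\mathcal S$:*

- (i) *the inclusion $A(d)\to\widetilde A$, for every $d:\mathbf D$;*
- (ii) *the projection $\widetilde{\mathsf{Id}_A(x,y)}\to(x=y)$, which preserves reflexivity;*
- (iii) *the pairing map $\sum_{x:\widetilde A}\widetilde{B(x)}\to\widetilde{\Sigma_AB}$;*
- (iv) *the application map $\widetilde{\Pi_AB}\to\prod_{x:\widetilde A}\widetilde{B(x)}$;*
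- (v) *the map $\widetilde{U_i}\to\mathcal U_i$ sending $(d,a)$ to $\widetilde a$.*

*In particular, every $\mathcal S$-term of $\widetilde A$ yields an $\mathcal R$-term of $A$, naturally in the context.*

*Proof.* Claims (i) and (ii) hold because $\mathbf D$ is contractible. The map in (iii) has an inverse defined by induction on the family $\Sigma_AB$.

For (iv), precompose with the equivalence $(\Pi_AB)(\mathsf I)\to\widetilde{\Pi_AB}$. The result is the product over $x$ of the equivalences $B(x)(\mathsf I\cdot\bar x)\to\widetilde{B(x)}$, so it is an equivalence by function extensionality in $\mathcal S$.

By (i) and univalence in $\mathcal S$, the map in (v) is homotopic to $(d,a)\mapsto a(\mathsf I)$. This is an equivalence since $\mathbf D$ is contractible.

For the last claim, use (i) to obtain an element of $A(\mathsf I)$, and pair it with the realizer $\mathsf I$. ∎

**Theorem 4.4.** *$\mathcal R$ is a consistent model of $\mathsf{HoTT}$.*

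*Proof.* The family $\mathbf 0$ is empty, so $\mathcal R$ is consistent. It remains to verify the two axioms, and by Lemma 4.3 it suffices to inhabit their total types.

The types $\mathsf{isContr}(A)$ and $A\simeq B$ are built from $\Sigma$, $\Pi$, identity types and application. Parts (ii)–(iv) of the lemma therefore give

$$\widetilde{\mathsf{isContr}(A)}\simeq\mathsf{isContr}(\widetilde A),\qquad\widetilde{A\simeq B}\ \simeq\ (\widetilde A\simeq\widetilde B).$$

By the first of these and (iv), the statement that a product of contractible types is contractible holds in $\mathcal R$, because it holds in $\mathcal S$. This statement implies function extensionality [Uni13, Theorem 4.9.5].

Univalence of $U_i$ is equivalent to contractibility of $\sum_{B:U_i}A\simeq B$ for all $A:U_i$ [Uni13, Section 5.8]. By the second equivalence, (iii) and (v), the total type of this sum is equivalent to $\sum_{Y:\mathcal U_i}\widetilde A\simeq Y$. That type is contractible by univalence in $\mathcal S$. ∎

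## 5 Failure of conservativity

We first restate Lemma 3.4 in the language of $\mathcal S$.

**Lemma 5.1.** *In $\mathcal S$ there are*

$$L:\mathbf D\times\mathbf D\to\mathcal U_0,\qquad\gamma:\prod_{c,q}L(c,q),\qquad\varepsilon:\prod_q\gamma(\mathsf{dg}\,q,q)=\gamma(\mathsf I,q),$$

*where $L(\mathsf{dg}\,q,q)\equiv L(\mathsf I,q)$, such that $\varepsilon(\mathsf K_0)=\mathsf{refl}$ is inhabited and $\varepsilon(\mathsf K_1)=\mathsf{refl}$ is empty.*

*Proof.* Choose $L':Z^2\to\mathcal U_0$ classifying $\delta:C^1\to Z^2$, and put $L=L'\circ\delta\circ\chi$. The map $\chi$ itself determines a section $\gamma$ of $L$.

By Lemma 3.4, $\delta\chi$ vanishes on $(\mathsf{dg}\,q,q)$ and on $(\mathsf I,q)$. So $L(\mathsf{dg}\,q,q)$ and $L(\mathsf I,q)$ are both equal to $S=L'(0)$. Under the isomorphism $S\cong Z^1$ we have $\gamma(\mathsf{dg}\,q,q)=\delta\varphi(q)$ and $\gamma(\mathsf I,q)=0$.

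Choose $M:S\to\mathcal U_0$ classifying $\delta:C^0\to Z^1$. Then $\sum_SM\cong C^0$ is contractible, and $M(0)\cong\{0,1\}$. By contractibility there is a family of identifications $\alpha(q):\varphi(q)=0$ in $\sum_SM$. Let $\varepsilon(q)$ be the image of $\alpha(q)$ in $S$.

The identification $\alpha(\mathsf K_0)$ is a loop in a contractible type, so $\varepsilon(\mathsf K_0)=\mathsf{refl}$. The identification $\alpha(\mathsf K_1)$ shows that transport in $M$ along $\varepsilon(\mathsf K_1)$ sends $1$ to $0$. Hence $\varepsilon(\mathsf K_1)\neq\mathsf{refl}$. ∎

**Proposition 5.2.** *There is an interpretation of $F$ in $\mathcal R$ for which* (E) *holds and $\neg\Theta$ is inhabited.*

*Proof.* Work in the context $c:\mathbb N\to\mathbb N,\ m:O$, with realizers $\bar c,\bar m$, and put

$$q_m=\lambda xy.\ \bar m\,x\,y\,\mathsf I.$$

Reflexivity is realized by $\mathsf I$. So the realizer of $r\,m$ is $\lambda x.\,\bar m\,x\,x\,\mathsf I=\mathsf{dg}(q_m)$. The realizer of $\mathsf{id}$ is $\mathsf I$, and $q_{m_j}=\mathsf K_j$ for $j=0,1$.

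Define $F$ and $g$ by abstracting the terms

$$F\,c\,m=\bigl(\mathsf I,\ \lambda d.\,L(\bar c,q_m)\bigr),\qquad g\,c\,m=\bigl(\mathsf I,\ \gamma(\bar c,q_m)\bigr).$$

Equation (E) holds because $L(\mathsf{dg}\,q_m,q_m)\equiv L(\mathsf I,q_m)$.

Let $u:L(\mathsf I,q_m)\to\widetilde{F\,\mathsf{id}\,m}$ be the equivalence $z\mapsto(\mathsf I,z)$, and define

$$e\,m=\bigl(\mathsf I,\ (\mathsf{ap}_u\,\varepsilon(q_m),\ \mathsf{refl})\bigr).$$

Apply Lemma 4.3(ii) twice, and use that $u$ is an equivalence. This shows that the total type of $e\,m_j=\mathsf{refl}$ is equivalent to $\varepsilon(\mathsf K_j)=\mathsf{refl}$. By Lemmas 5.1 and 4.3, $\mathcal R$ therefore has terms of $e\,m_0=\mathsf{refl}$ and of $\neg(e\,m_1=\mathsf{refl})$. Together with $g$ and $e$, these refute $\Theta$. ∎

Our main result follows.

**Theorem 5.3.** *Let $\mathbb T$ be the theory $\mathsf{HoTT}[F]$ together with the axiom $\neg\Theta$.*

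- (i) *$\mathbb T$ is consistent. Every type theory with paths becomes inconsistent when extended by the same constant, equation and axiom.*
- (ii) *The initial model of $\mathbb T$ is a consistent model of $\mathsf{HoTT}$ that has no morphism to any consistent model of a type theory with paths.*
- (iii) *The translation of $\mathsf{HoTT}$ into a type theory with paths, in particular into cubical type theory, is not a strict Morita equivalence.*

*Proof.* Consistency follows from Theorem 4.4 and Proposition 5.2, and inconsistency from Proposition 2.6. This proves (i).

A morphism as in (ii) would carry $F$, (E) and the proof of $\neg\Theta$ to its codomain. The codomain would then be inconsistent by (i).

For (iii), consider the model with paths freely generated by the initial model of $\mathbb T$. By (ii) it has a closed term of $\mathbf 0$. So the unit is not essentially surjective on terms, and is not a weak equivalence in the sense of [Isa18]. ∎

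**Remarks 5.4.**

(a) Without the axiom, the theorem says that $\Theta$ is provable with path types but not in $\mathsf{HoTT}[F]$. So one constant and one equation suffice to break conservativity for closed types.

(b) By Example 2.4(b), $\mathbb T$ has no interpretation in $\mathcal S$. Yet $\mathcal R$ has the homotopy theory of Kan complexes (Proposition 6.3). The obstruction is thus invisible in the underlying ∞-category.

## 6 Path objects for π-tribes

We follow the conventions of [Joy17, KS19, Che25].

**Definition 6.1.** A *tribe* is a category with a terminal object and a class of *fibrations*, subject to the conditions below. A map is *anodyne* if it has the left lifting property against all fibrations.

- (i) Isomorphisms, maps to the terminal object, and composites of fibrations are fibrations.
- (ii) Pullbacks of fibrations exist and are fibrations.
- (iii) Every map factors as an anodyne map followed by a fibration.
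- (iv) Anodyne maps are stable under pullback along fibrations.

A *π-tribe* is a tribe in which dependent products of fibrations along fibrations exist, are fibrations, and preserve anodyne maps.

A *homomorphism* of tribes preserves the terminal object, fibrations, their pullbacks, and anodyne maps. It is a *weak equivalence* if it induces an equivalence of homotopy categories. We write $\mathsf{Trb}_\pi$ for the category of small π-tribes and homomorphisms that preserve dependent products up to isomorphism.

### 6.1 The π-tribe of contexts

Let $\mathcal T$ be the category of contexts and substitutions of Definition 4.1(i)–(ii), restricted to simplicial sets of cardinality less than $\beth_\omega$ and replaced by an equivalent small category.

Call a map $(n+k,B)\to(n,A)$ a *standard fibration* if its realizer is the first projection and the induced map $B\to A\times\mathbf D^k$ is a Kan fibration. In that case $B\to A$ is a Kan fibration as well. A *fibration* is an isomorphism followed by a standard fibration.

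**Proposition 6.2.** *$\mathcal T$ is a π-tribe. A map $(t,f)$ is anodyne if and only if $t$ is a split monomorphism in $\mathbb L$ and $f$ is a trivial cofibration.*

*Proof.* Maps to $(0,1)$ are standard fibrations, and standard fibrations compose. The pullback of $(n+k,B)\to(n,A)$ along $(m,A')\to(n,A)$ is the standard fibration with domain $(m+k,A'\times_AB)$. Conditions (i) and (ii) follow.

Call the maps described in the statement *special*. We first show that they are anodyne. By (ii), it suffices to consider a special map $(t,f):(m,A')\to(n,A)$, a standard fibration $(n+k,B)\to(n,A)$, and a lift $((t,u),b)$ of the first through the second. Let $s$ be a retraction of $t$. Since $f$ is a trivial cofibration and $ust=u$, the map $(\mathsf{id},us\rho):A\to A\times\mathbf D^k$ has a lift to $B$ extending $b$. With the realizer $(\mathsf{id},us)$, this lift is the required filler.

Given an arbitrary map $(t,f):(m,A')\to(n,A)$, factor $(f,\rho):A'\to A\times\mathbf D^m$ as a trivial cofibration $A'\to B$ followed by a Kan fibration. This factors $(t,f)$ through $(n+m,B)$, as a special map with realizer $(t,\mathsf{id})$ followed by a standard fibration. So (iii) holds. Special maps are closed under retracts, so by the retract argument every anodyne map is special. Condition (iv) now follows from the formula for pullbacks and right properness of simplicial sets.

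For dependent products, consider standard fibrations

$$(n+k+l,E)\to(n+k,B)\to(n,A),$$

and let $x:B\to\mathbf D^k$ give the last $k$ realizers. For tuples $f$ and $x$, write $f\cdot x$ for the tuple $(f_j\,x_1\cdots x_k)_j$. Pull $E\to B\times\mathbf D^l$ back along $(b,f)\mapsto(b,f\cdot x(b))$, and push the result forward along $B\times\mathbf D^l\to A\times\mathbf D^l$. This gives a Kan fibration $P\to A\times\mathbf D^l$. Internally, $P$ consists of the triples $(a,f,\sigma)$, where $\sigma$ is a section of $E$ over the fibre $B_a$ and $\sigma(b)$ lies over $f\cdot x(b)$.

By β and η, the assignment $f\mapsto f\cdot x$ is a bijection $\mathbb L(m,l)\cong\mathbb L(m+k,l)$. Together with the universal property of the pushforward, this shows that $(n+l,P)$ is the dependent product.

Finally, let $((\mathsf{id},v),j):(n+k+l,E)\to(n+k+l',E')$ be an anodyne map over $(n+k,B)$. The induced map $P\to P'$ is

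$$(a,f,\sigma)\mapsto(a,\ v'(\rho a,f),\ j\sigma),\qquad\text{where }v'(z,f)=\lambda x.\,v(z,x,f\cdot x).$$

Since $(\mathsf{id},v)$ is split monic, there is a tuple $w$ with $w(z,x,v(z,x,y))=y$. Define $w'$ from $w$ as $v'$ is defined from $v$. Then $w'(z,v'(z,f))=f$ by η. So the induced realizer is split monic. Since $j$ is injective, $P\to P'$ is injective too.

To see that $P\to P'$ is a weak equivalence, let $Q$ and $Q'$ be the pushforwards of $E\to B$ and $E'\to B$ along $B\to A$. Pushforward along a Kan fibration is right Quillen, so it preserves weak equivalences between fibrations. In particular $Q\to Q'$ is a weak equivalence. It therefore suffices to show the same for $P\to Q$, $(a,f,\sigma)\mapsto(a,\sigma)$, the case of $P'\to Q'$ being identical.

Fix a vertex $f_0$ of $\mathbf D^l$. Let $P_0\subseteq P$ be the part over $f_0$, and let $E_0\subseteq E$ be the part over the graph of $b\mapsto f_0\cdot x(b)$. Both inclusions are weak equivalences, because $\mathbf D^l$ is contractible. The map $P_0\to Q$ is the pushforward of $E_0\to E$, so it is a weak equivalence. Hence so is $P\to Q$. ∎

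**Proposition 6.3.** *The functor $(n,A)\mapsto A$ is a weak equivalence from $\mathcal T$ to the tribe of Kan complexes of cardinality less than $\beth_\omega$.*

*Proof.* It is a homomorphism by Proposition 6.2, and each Kan complex $S$ is the image of $(0,S)$. A path object for $(n,A)$ is given by $(2n,A^{\Delta^1})$. So two maps of $\mathcal T$ are homotopic exactly when their underlying maps are.

Since $\rho:A\to\mathbf D^n$ is a Kan fibration over a contractible Kan complex, every simplicial map into $A$ is homotopic to one that lands over $(\mathsf I,\dots,\mathsf I)$. Such a map has a realizer consisting of closed terms. ∎

### 6.2 The obstruction

Write $S$ for the object $(0,S)$ of $\mathcal T$. Maps into it are arbitrary simplicial maps.

Let $D=(1,\mathbf D,\mathsf{id})$. Maps $(n,A)\to D$ are the elements of $\Lambda(n)$. It follows that $D$ is both the exponential $D^D$ and the exponential $D^{D\times D}$, with application as evaluation. Restriction along the diagonal $\mathsf{diag}:D\to D\times D$ is the map $\mathsf{dg}:D\to D$.

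The diagonal is anodyne by Proposition 6.2. By Lemma 3.2 it has exactly two retractions, the projections $\pi_0$ and $\pi_1$, whose transposes are $\mathsf K_0$ and $\mathsf K_1$.

**Lemma 6.4.** *Let $\mathcal C$ be a category with finite products. Let $H:\mathcal T\to\mathcal C$ preserve the terminal object, pullbacks of fibrations, and the exponentials $D^D$ and $D^{D\times D}$. Suppose that $h:J\times H(D\times D)\to HD$ restricts along $J\times H(\mathsf{diag})$ to the second projection, and let $q:J\to HD$ be the transpose of $h$.*

*Then $H\varphi\circ q$ factors uniquely through $HZ^0\to HC^0$.*

*Proof.* For $n=0,1$, the inclusion $Z^n\to C^n$ is the pullback of the point $0:1\to Z^{n+1}$ along a fibration. The functor $H$ preserves this pullback, and any map out of a terminal object is monic. So $HZ^n\to HC^n$ is monic.

The hypothesis on $h$ says that $H(\mathsf{dg})\circ q$ is constant at $H\mathsf I$. Therefore

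$$H(\chi\circ(\mathsf{dg},\mathsf{id}))\circ q=H(\chi\circ(\mathsf I,\mathsf{id}))\circ q.$$

Rewrite both sides using Lemma 3.4, and cancel the monomorphism $HZ^1\to HC^1$. We find that $H\delta\circ H\varphi\circ q$ is constant at $H0$. The pullback square for $n=0$ now gives the factorization. ∎

**Proposition 6.5.** *Let $\iota:\mathcal T\to\mathcal P$ be a weak equivalence in $\mathsf{Trb}_\pi$, and let $\partial_0,\partial_1:\mathcal P\to\mathcal T$ be homomorphisms with $\partial_0\iota=\partial_1\iota=\mathsf{id}$. Then every retraction $h$ of $\iota(\mathsf{diag})$ satisfies $\partial_0h=\partial_1h$.*

*Proof.* Apply Lemma 6.4 with $H=\iota$ and $J=\iota1$. We obtain the transpose $q:\iota1\to\iota D$ of $h$, and a map $z:\iota1\to\iota Z^0$ through which $\iota\varphi\circ q$ factors.

Each $\partial_jh$ is a retraction of $\mathsf{diag}$, so $\partial_jh=\pi_{a_j}$ for some $a_j\in\{0,1\}$. Applying $\partial_j$ to the equations that define $q$ and $z$ gives

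$$\partial_jq=\mathsf K_{a_j},\qquad\partial_jz=\varphi(\mathsf K_{a_j})=a_j.$$

Since $\iota$ is full on homotopy categories, $z$ is homotopic to $\iota z'$ for some $z':1\to Z^0$. Homomorphisms preserve homotopies, so $a_0$ and $a_1$ are both homotopic to $z'$. As $Z^0$ is discrete, $a_0=a_1$. ∎

Say that a homomorphism *lifts fillers* if, for each square in its domain with an anodyne map on the left and a fibration on the right, every diagonal filler of the image square is the image of a filler. This is one of the conditions in Kapulkin and Szumiło's definition of a fibration of tribes [KS19, Section 4].

Say that a pullback of tribes is *componentwise* if it is a pullback of the underlying categories, and each map whose two components are anodyne is anodyne.

**Theorem 6.6.** *There is no structure of a fibration category on $\mathsf{Trb}_\pi$, with the weak equivalences of Definition 6.1, that has either of the following properties:*

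- (i) *fibrations lift fillers;*
- (ii) *pullbacks along fibrations are componentwise.*

*Proof.* In a fibration category, the diagonal of $\mathcal T$ factors as a weak equivalence $\iota:\mathcal T\to\mathcal P$ followed by a fibration $(\partial_0,\partial_1):\mathcal P\to\mathcal T\times\mathcal T$.

Assume (i). Consider the square with $\iota(\mathsf{diag})$ on the left, the identity of $\iota D$ on top, and $\iota D\to\iota1$ on the right. Its image has the filler $(\pi_0,\pi_1)$. A lift of this filler contradicts Proposition 6.5.

Assume (ii). For each object $X$ of $\mathcal T$, let $\tau_X$ be the swap if $X=D\times D$, and the identity otherwise. Define $\Psi:\mathcal T\to\mathcal T$ to be the identity on objects and to send $f:X\to Y$ to $\tau_Yf\tau_X^{-1}$. This functor is isomorphic to the identity, so it lies in $\mathsf{Trb}_\pi$. It fixes $\mathsf{diag}$ and exchanges $\pi_0$ with $\pi_1$.

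In the pullback of $(\partial_0,\partial_1)$ along $(\mathsf{id},\Psi)$, the map $(\mathsf{diag},\iota(\mathsf{diag}))$ is anodyne. So it has a retraction $(f,h)$. Then $\partial_1h=\Psi f\neq f=\partial_0h$, which again contradicts Proposition 6.5. ∎

The same lemma rules out strict embeddings of $\mathcal T$ into Shulman's *type-theoretic model toposes* [Shu19]. We use only the following properties of such a category $\mathcal M$. It is a locally cartesian closed, right proper simplicial model category whose cofibrations are the monomorphisms, and $K\otimes Y\cong(K\otimes1)\times Y$ for all simplicial sets $K$ and objects $Y$. Its fibrant objects form a π-tribe $\mathcal M_f$. The anodyne maps of $\mathcal M_f$ are the trivial cofibrations, and its dependent products are those of $\mathcal M$.

**Corollary 6.7.** *No homomorphism $H:\mathcal T\to\mathcal M_f$ that preserves dependent products is faithful on homotopy categories.*

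*Proof.* Since $H(\mathsf{diag})$ is a trivial cofibration, the restriction map

$$\mathrm{Map}(H(D\times D),HD)\to\mathrm{Map}(HD,HD)$$

is a trivial Kan fibration. So $H\pi_0$ and $H\pi_1$ are joined by an edge in the fibre over the identity. This edge is a map $h$ as in Lemma 6.4, with $\mathcal C=\mathcal M$ and $J=\Delta^1\otimes1$. The resulting map $J\to HZ^0$ is a homotopy from $H0$ to $H1$. But $0$ and $1$ are not homotopic in $\mathcal T$. ∎

**Remark 6.8.** Cherradi [Che25] replaces a functor that preserves dependent products up to equivalence by a span of functors that preserve them up to isomorphism. Proposition 6.3 and Corollary 6.7 show that such a span cannot in general be replaced by a single functor.

## Appendix A. The simplicial model and inductive families

We use the following theorem of Voevodsky, proved in [KL21, Sections 2 and 3].

**Theorem A.1.** *For each inaccessible cardinal $\kappa$ there is a Kan complex $\mathcal U_\kappa$ carrying a univalent Kan fibration, of which every Kan fibration with $\kappa$-small fibres is a pullback. Taking maps into $\mathcal U_\kappa$ as types and sections as terms gives a model of Martin-Löf type theory with function extensionality.*

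*In this model $\Pi,\Sigma,\mathbf 0,\mathbf 1,+$ and $W$ are the corresponding universal constructions in the slices of simplicial sets. For inaccessible $\kappa'<\kappa$, the subcomplex $\mathcal U_{\kappa'}$ is a univalent universe closed under the type formers.*

As usual, we apply this to an increasing sequence of inaccessibles $(\kappa_i)_{i\le\omega+1}$, choosing the structure on each universe so that it extends the structure on the earlier ones. We write $\mathcal U_i$ for $\mathcal U_{\kappa_i}$, and $\mathcal S$ for the model given by $\mathcal U_{\omega+1}$.

By the universal properties, $\Pi$ and $\Sigma$ satisfy η in $\mathcal S$. For the same reason, the eliminators of $\mathbf 0$, $+$ and $W$ are determined by their computation rules.

The reduction of inductive families to $W$-types is well known; see [AGH+15, Hug21]. We include it because we need the judgmental computation rule.

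**Lemma A.2.** *In $\mathcal S$, let $I$ and $A$ be types in $\mathcal U_i$ with $i\le\omega$, and let*

$$B:A\to\mathcal U_i,\qquad o:A\to I,\qquad t:\textstyle\prod_aB(a)\to I.$$

*Then there is a family $T:I\to\mathcal U_i$ with a constructor*

$$\mathsf{node}:\prod_{a:A}\Bigl(\prod_{b:B(a)}T(t\,a\,b)\Bigr)\to T(o\,a)$$

*and a dependent eliminator with a judgmental computation rule. The construction commutes with substitution and with the inclusions of universes.*

*Proof.* Define $\mathsf{ok}:W_AB\to I\to\mathcal U_i$ by the recursion

$$\mathsf{ok}(\mathsf{sup}(a,h),x)\equiv(o\,a=x)\times\prod_b\mathsf{ok}(h\,b,\ t\,a\,b).$$

Put $T(x)=\sum_w\mathsf{ok}(w,x)$ and

$$\mathsf{node}(a,k)=\bigl(\mathsf{sup}(a,\mathsf{pr}_1\circ k),\ (\mathsf{refl},\mathsf{pr}_2\circ k)\bigr).$$

Given a motive $C$ and a step function $s$, we define $E(w):\prod_x\prod_{z:\mathsf{ok}(w,x)}C(x,(w,z))$ by induction on $w$. For $w=\mathsf{sup}(a,h)$ and $z=(p,z')$, use based path induction on $p$, with value

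$$s\bigl(a,\ \lambda b.\,(h\,b,z'\,b),\ \lambda b.\,E(h\,b)(t\,a\,b)(z'\,b)\bigr)$$

at $\mathsf{refl}$. This is well typed by η for $\Pi$. The computation rule at $\mathsf{node}(a,k)$ follows from the computation rules for $W$-types and identity types, together with η for $\Sigma$ and $\Pi$.

All the operations used commute with substitution. The family $\mathsf{ok}$ is the unique solution of its recursion, so it does not depend on the universe in which it is formed. ∎

The families of Section 4.1 are instances with $I=\mathbf D$. Take $A$ to be the sum, over the constructors, of their types of non-recursive arguments. On each summand, take $B$ to be $\mathbf 0$, $\mathbf 1$, or the domain of the recursive argument, as appropriate. In $\mathcal S$ we have $(\mathbf 0\to X)\cong\mathbf 1$ and $(\mathbf 1\to X)\cong X$ strictly, and sums are coproducts. So the stated constructors, and their eliminators, satisfy their rules judgmentally.
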